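\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A Short Proof of the Filtration Theorem\\ for Virtual Spatial Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

Fleming and Mellor filtered the intrinsically linked and the intrinsically knotted graphs by the number of virtual crossings needed to remove all links or knots, and proved that both filtrations descend without terminating. We give a short proof of their theorem, with no case analysis and no knot polynomials. The argument also shows that every non-trivial classical knot has virtual unknotting number at least 2. As an addendum, we prove that the knotting filtration is strict in the degrees they left open.

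\end{abstract}

\tableofcontents

\section{Introduction} \label{S:intro}

A graph is {\it intrinsically linked} if its cycles form a non-split link however it is embedded in $\mathbb{R}^3$, and {\it intrinsically knotted} if some cycle is always a non-trivial knot. The subject began with the theorems of Conway and Gordon \cite{cg} and Sachs \cite{sa} on complete graphs. Fleming and Mellor \cite{fm} asked how many of Kauffman's {\it virtual crossings} \cite{ka} a diagram must have before these links and knots can disappear. This leads to two filtrations, $IVL_0 \supseteq IVL_1 \supseteq \cdots$ and $IVK_0 \supseteq IVK_1 \supseteq \cdots$. Their main theorem \cite[Theorems 2 and 8]{fm} is that
$$IVL_n \neq IVL_{n+1} \quad \mbox{and} \quad IVK_{2n-1} \neq IVK_{2n} \qquad \mbox{for all } n \geq 1.$$
The second statement rests on their result that virtualizing one crossing cannot untie a knot with non-trivial Jones polynomial \cite[Theorem 4]{fm}.

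Our aim is a simpler proof of these results. We keep the examples of \cite{fm} and replace the arguments for the lower bounds, which is where the work lies. For links, we make the virtual crossings classical in such a way that one of the two linking numbers does not see them. This single observation replaces both the parity argument and the case analysis for $K_6$. For knots, we let a virtual crossing act on the knot group by conjugation by a meridian, chosen so that the Wirtinger generators do not see the virtualization. This replaces the bracket computation, the integrality lemma and the Arf invariant, at the cost of the textbook fact that a non-trivial knot has an incompressible boundary torus. No result of \cite{fm} is assumed.

Section \ref{S:virtualgraph} fixes the definitions and lists the classical facts we use. Section \ref{S:linking} proves the linking half of the theorem. In Section \ref{S:unknotting} we show that one virtualization never unties a non-trivial knot, and compare this with earlier work. Section \ref{S:knotting} deduces the knotting half, and ends with a further construction showing that $IVK_n \neq IVK_{n+1}$ for even $n \geq 2$ as well.

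\section{Virtual Spatial Graphs} \label{S:virtualgraph}

A {\it virtual diagram} of a graph is a generic drawing in the plane in which each crossing is either {\it classical}, with an over-strand and an under-strand, or {\it virtual}. Any collection of disjoint cycles inherits a virtual link diagram. Such diagrams are considered up to the three Reidemeister moves, their three purely virtual analogues, and the {\it mixed move}, in which a strand slides past a classical crossing while meeting both of its strands virtually. A virtual link is determined by its Gauss code, which records only the classical crossings \cite{gpv, ka}. In particular, a link diagram with no classical crossing is trivial, and so is a knot diagram with just one. To {\it virtualize} a classical crossing is to declare it virtual.

We will work with the three graphs in Figure \ref{F:graphs}. The figure shows that they can be drawn with 3, 2 and 3 crossings, respectively.

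\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.75, v/.style={circle,fill,inner sep=1.3pt}]
\begin{scope}[shift={(0,-0.3)}]
 \foreach \a in {90,210,330}{
  \draw (\a:2)--(\a+120:2) (\a:0.6)--(\a+120:0.6) (\a:0.6)--(\a:2)
        (\a:0.6)--(\a+120:2) (\a:2)--(\a+120:0.6);
  \node[v] at (\a:2){}; \node[v] at (\a:0.6){};}
\end{scope}
\begin{scope}[shift={(4.5,0)}]
 \foreach \a in {0,60,...,300}{\draw (\a:1.2)--(\a+60:1.2); \node[v] at (\a:1.2){};}
 \draw (60:1.2)--(240:1.2) (120:1.2)--(300:1.2)
       (60:0.6)--(90:0.8)--(120:0.6) (90:0.8)--(90:1.7)
       (0:1.2)--(0:1.7) arc (0:180:1.7)--(180:1.2);
 \foreach \a/\r in {60/0.6,120/0.6,90/0.8,90/1.7}{\node[v] at (\a:\r){};}
\end{scope}
\begin{scope}[shift={(9.8,0)}]
 \foreach \a in {0,60,...,300}{\draw (\a:1.2)--(\a+60:1.2); \node[v] at (\a:1.2){};}
 \foreach \a in {0,120,240}{
  \draw (0,0)--(\a:1.2) (\a+180:1.2)--(\a+180:1.8)
        (\a:0.6)--(\a+90:1.5) arc (\a+90:\a+150:1.5)--(\a+180:1.8);
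  \node[v] at (\a:0.6){}; \node[v] at (\a+180:1.8){};}
 \draw (180:1.8)--(180:2.3) (60:1.8)--(90:2.3) arc (90:270:2.3)--(300:1.8);
 \node[v] at (0,0){}; \node[v] at (180:2.3){};
\end{scope}
\end{tikzpicture}
\caption{$K_6$, the Petersen graph $P$ and the Heawood graph $H$} \label{F:graphs}
\end{figure}

We need three standard facts from the classical theory.
\begin{itemize}
\item[(A)] In any embedding of $K_6$ or $P$, some two disjoint cycles have non-zero linking number \cite{cg, sa}.
\item[(B)] The graph $H$ is intrinsically knotted. Indeed, $K_7$ is \cite{cg}, triangle-Y exchanges preserve the property \cite{mo}, and $H$ comes from $K_7$ by exchanging the seven triangles of a Fano plane. (It is called $C_{14}$ in \cite{fm}.)
\item[(C)] A meridian and a longitude of a non-trivial knot generate a subgroup $\mathbb{Z}^2$ of the knot group. This is the usual corollary of the loop theorem \cite[Chapter 11]{li}.
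\end{itemize}

\section{Intrinsically Virtually Linked Graphs} \label{S:linking}

\begin{defn}[\cite{fm}]
A graph belongs to $IVL_n$ if, in each of its virtual diagrams with at most $n$ virtual crossings, some disjoint cycles form a non-trivial virtual link.
\end{defn}

For disjoint oriented cycles $A$ and $B$, let $lk(A,B)$ be the sum of the signs of the classical crossings at which $A$ passes {\it over} $B$. No move changes this sum \cite{gpv}, so it vanishes on split links. In a classical diagram, both $lk(A,B)$ and $lk(B,A)$ equal the ordinary linking number. Call a virtual crossing {\it proper} if it is between two edges with no common endpoint, and call their four endpoints its {\it ends}.

\begin{lem} \label{L:vertex}
Let $D$ be a virtual diagram of $K_6$ or $P$. If some vertex $v$ is an end of every proper virtual crossing, then $D$ contains a non-split link.
\end{lem}

\noindent{\sc Proof:} Make all the virtual crossings classical, sending the edge at $v$ underneath at each proper one. By (A), the new diagram has disjoint cycles $A$ and $B$ with non-zero linking number, and we may name them so that $v \notin A$. Any virtual crossing of $D$ between $A$ and $B$ is proper, and its edge at $v$ belongs to $B$, so we sent $A$ over $B$ there. These crossings therefore contribute nothing to $lk(B,A)$. Hence $lk(B,A) \neq 0$ in $D$ too. $\Box$

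\begin{cor} \label{C:blocks}
$P \in IVL_1$ and $K_6 \in IVL_2$.
\end{cor}

\noindent{\sc Proof:} With at most one proper virtual crossing, the hypothesis of Lemma \ref{L:vertex} is automatic. In $K_6$, any two proper virtual crossings share an end, because $4+4>6$. $\Box$

\medskip

As in \cite{fm}, we finish by taking {\it joins}, in which several graphs are glued together at one vertex. Drawings of the pieces can be placed around that vertex without creating new crossings.

\begin{thm} \label{T:link}
$IVL_n \neq IVL_{n+1}$ for every $n \geq 1$.
\end{thm}

\noindent{\sc Proof:} Write $n+1 = 2a+3b$ with $a,b \geq 0$, and let $G$ be a join of $a$ copies of $P$ and $b$ copies of $K_6$. In a diagram of $G$ with at most $n$ virtual crossings, either some copy of $P$ has at most one of its own, or some copy of $K_6$ has at most two. So $G \in IVL_n$ by Corollary \ref{C:blocks}. On the other hand, $G$ can be drawn with $n+1$ crossings, and making them all virtual leaves only trivial links. So $G \notin IVL_{n+1}$. $\Box$

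\section{Virtual Unknotting Number} \label{S:unknotting}

The {\it virtual unknotting number} $vu(K)$ of \cite{fm} is the fewest crossings whose virtualization turns some diagram of $K$ into a trivial knot. We bound it using the longitude.

\subsection{Virtual crossings and the longitude} \label{SS:longitude}

Fix a group $\Gamma$ and an element $q \in \Gamma$. Cut an oriented virtual knot diagram into segments at all of its crossings.

\begin{defn}
A {\bf labeling} assigns an element of $\Gamma$ to each segment so that, whenever we travel through a crossing, our label changes from $x$ to $g^{-1}xg$. Here the {\bf factor} $g$ is
$$g = \begin{cases} 1 & \text{if we pass over,}\\ y^{\varepsilon} & \text{if we pass under a strand labeled } y,\\ q^{\varepsilon} & \text{if the crossing is virtual,}\end{cases}$$
where $\varepsilon = 1$ if we cross from the right of the other strand to its left, and $\varepsilon=-1$ otherwise.
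\end{defn}

The classical rule is Wirtinger's. The virtual rule is the group form of Manturov's virtual quandle \cite{ma}; see also \cite{bd}.

Start on a segment labeled $x$, go once around the knot, and let $\ell$ be the product of the factors in the order met. Call the labeling {\it essential} if $\ell$ is not a power of $x$. The starting segment does not matter, since changing it conjugates $x$ and $\ell$ by the same element. The next lemma is the routine check of the moves.

\begin{lem} \label{L:moves}
Each move carries an essential labeling to an essential labeling. Consequently, a diagram with an essential labeling is a non-trivial virtual knot.
\end{lem}

\noindent{\sc Proof:} A classical kink has the same label $x$ throughout. If we start just before it, its only effect is to multiply $\ell$ by $x^{\pm 1}$.

For the other moves, the labels entering the disk of the move determine those inside. It suffices to see that each strand collects the same product of factors before and after the move, for then we can keep all the labels outside the disk, and $\ell$ is unchanged. In the second Reidemeister move the two factors cancel. In the purely virtual moves, each strand collects the same power of $q$ on both sides.

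In the third Reidemeister move and the mixed move, a strand $s$ slides past a classical crossing. Crossing $s$ from right to left contributes a fixed factor $h$, namely the label of the top strand $s$ in the first case and $q$ in the second. The products along $s$ and along the over-strand of the crossing do not change. That over-strand has some label $z$ on the right of $s$, and $h^{-1}zh$ on the left. So, depending on the direction of the under-strand, we need one of the identities
$$z^{\varepsilon}h = h(h^{-1}zh)^{\varepsilon}, \qquad h^{-1}z^{\varepsilon} = (h^{-1}zh)^{\varepsilon}h^{-1},$$
and both hold.

Finally, a circle without crossings has $\ell = 1$, so it has no essential labeling. $\Box$

\subsection{One crossing is never enough} \label{SS:one}

\begin{thm} \label{T:vu}
Let $D$ be a classical diagram of a non-trivial knot. Then $D$ is non-trivial as a virtual knot, and remains so when any one crossing $c$ is virtualized.
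\end{thm}

\noindent{\sc Proof:} Let $\Gamma$ be the knot group, and label $D$ by the Wirtinger generators. Start on the over-strand just before $c$, with label $x$. Then $\ell$ is the longitude given by the blackboard framing, so the labeling is essential by (C). Since $D$ has no virtual crossings, we are free to choose $q = x$.

Now virtualize $c$ and keep every label. The former under-strand has the same factor $x^{\varepsilon} = q^{\varepsilon}$ as before. The former over-strand has the factor $x^{-\varepsilon}$ in place of $1$, and this still fixes its label $x$. So we have a labeling of the new diagram, with $\ell$ replaced by $x^{-\varepsilon}\ell$. It is again essential, and Lemma \ref{L:moves} applies to both diagrams. $\Box$

\medskip

Thus $vu(K) \geq 2$ for every non-trivial classical knot $K$, and in particular whenever its Jones polynomial is non-trivial. This gives both Theorem 4 and Conjecture 1 of \cite{fm}.

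\medskip

\noindent{\sc Remark:} Detecting virtual knots by the group and its peripheral structure goes back to \cite{gpv, ka}. There the virtual crossings are ignored, which is the case $q=1$; the point above is the choice $q=x$. The skein relation behind the Jones polynomial approach is also found in \cite{kns}. The statement of Theorem \ref{T:vu} can be extracted from work on knotoids as well. G\"ug\"umc\"u and Kauffman \cite{gk} deduce from a theorem of Korablev and May \cite{km}, on destabilizing knots in the thickened torus, that only the trivial knotoid has trivial virtual closure. One may apply this to $D$ with a short overpass at $c$ removed. The proof above needs none of that theory.

\medskip

\noindent{\sc Remark:} Like the proof in \cite{fm}, ours starts from a classical diagram, and nothing more is needed for graphs. The bound $vu(K) \geq 2$ persists if $D$ may be a virtual diagram of the classical knot $K$. Let $\pi$ be the knot group, and use the moves to carry the Wirtinger labeling to $D$, with labels in $\pi * \langle q \rangle$. The label $y$ over $c$ is conjugate to a meridian, so $q$ has exponent sum $-1$ in $yq^{-1}$. Klyachko \cite{kl} proved that a torsion-free group $\pi$ embeds in the quotient of $\pi * \langle q \rangle$ by any one relator of exponent sum $\pm1$ in $q$. Knot groups are torsion-free, so the Wirtinger labeling stays essential in the quotient where $q=y$. By Lemma \ref{L:moves} so does the labeling of $D$, and the second paragraph of the proof applies unchanged.

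\section{Intrinsically Virtually Knotted Graphs} \label{S:knotting}

\begin{defn}[\cite{fm}]
A graph belongs to $IVK_n$ if, in each of its virtual diagrams with at most $n$ virtual crossings, some cycle is a non-trivial virtual knot.
\end{defn}

Theorem \ref{T:vu} immediately gives Conjecture 2 of \cite{fm}.

\begin{cor} \label{C:one}
Every intrinsically knotted graph is in $IVK_1$. In particular, $H \in IVK_1$.
\end{cor}

\noindent{\sc Proof:} Given a diagram with at most one virtual crossing, make that crossing classical and choose a knotted cycle. Restoring the crossing virtualizes at most one crossing of this cycle, which therefore stays non-trivial. The last statement follows by (B). $\Box$

\begin{thm} \label{T:knot}
$IVK_{2n-1} \neq IVK_{2n}$ for every $n \geq 1$.
\end{thm}

\noindent{\sc Proof:} Let $G$ be a join of $n$ copies of $H$. In a diagram with at most $2n-1$ virtual crossings, some copy has at most one of its own, so $G \in IVK_{2n-1}$. Now draw each copy as in Figure \ref{F:graphs}, with two crossings virtual and one classical. A cycle lies in a single copy, so it has at most one classical crossing and is trivial. Hence $G \notin IVK_{2n}$. $\Box$

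\medskip

Theorems \ref{T:link} and \ref{T:knot} complete the proof of Fleming and Mellor's theorem. They left open whether $IVK_{2n} \neq IVK_{2n+1}$. We can answer this by overlapping the copies of $H$ instead of joining them.

\begin{thm} \label{T:all}
$IVK_n \neq IVK_{n+1}$ for every $n \geq 1$.
\end{thm}

\noindent{\sc Proof:} Fix $n+2$ disjoint closed squares in the plane. For each triple of squares, draw $H$ with polygonal edges so that it meets those three squares exactly in their diagonals, misses the other squares, and has no further crossings. To obtain such a drawing, choose small squares around the three crossings in Figure \ref{F:graphs} and $n-1$ more away from the drawing, and carry them to the fixed squares by a piecewise linear homeomorphism of the plane.

Superimpose all these drawings. Outside the open squares their union consists of finitely many line segments, so it is a plane graph once we put in enough vertices. Replace each edge of this plane graph by $n$ paths of length two, drawn side by side, and add the diagonals as edges. The result is a connected graph $G$ drawn with exactly $n+2$ crossings. Making $n+1$ of them virtual leaves every cycle trivial, so $G \notin IVK_{n+1}$.

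Now take any diagram of $G$ with at most $n$ virtual crossings. By deleting at most $n-1$ edges we can remove all but at most one of these crossings. The deletion spares a path in each bundle, and both diagonals of at least three squares. What remains therefore contains a subdivision of $H$, which has a knotted cycle by Corollary \ref{C:one}. So $G \in IVK_n$. $\Box$

\end{document}
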